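\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}

\begin{document}
\title[Higher derivatives of Eisenstein series]{On the distribution of zeros of higher derivatives of Eisenstein series and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen proved that $E_6'$ has exactly one zero in the basic fundamental domain $F_0$ of $\Gamma_0(2)$, and exactly two in every $\gamma(F_0)$ which is not a horizontal translate of $F_0$. We extend this to the derivatives $E_k^{(n)}$ of higher order. For $k\geq6$, $n\leq k/2$ and $k+n\not\equiv2\pmod 4$ the two numbers are $\nu-1$ and $\nu$, where $\nu$ is the integer nearest to $(k+n)/4$. We then determine, up to finitely many pairs $(k,n)$, when the second number is independent of $\gamma$. This happens if and only if either $k+n\equiv0,1\pmod4$ and $n\leq k$, or $k+n\equiv3\pmod 4$ and $n$ is below a threshold $k-(\alpha+o(1))k/\log k$, where $\alpha=2+\log\frac{1-\log2}{2}$.
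\end{abstract}
\maketitle

\section{Introduction}

For even $k\geq4$, the zeros of the Eisenstein series
\[E_k(\tau)=\frac12\sum_{(c,d)=1}\frac1{(c\tau+d)^k},\qquad\tau\in\mathbb H,\]
were located by Rankin and Swinnerton-Dyer \cite{RSD}. In the standard fundamental domain they lie on the unit circle, and their multiplicity is at most $2$. The derivative $E_k^{(n)}$ is only a quasimodular form, of depth $n$. Already $E_k'$ has infinitely many inequivalent zeros \cite{SS}, so each image of a fundamental domain poses its own counting problem.

A very regular answer appears if one uses the fundamental domain
\[F_0:=\{\tau\in\mathbb H\ |\ 0\leq\Re\tau\leq1,\ |\tau-\tfrac12|\geq\tfrac12\}\]
of $\Gamma_0(2)$ and its images under $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma_0(2)$.

\medskip
\noindent{\bf Theorem A.} \cite{Chen} {\it The number of zeros of $E_6'$ in $\gamma(F_0)$ is $1$ if $c=0$, and $2$ if $c\neq0$.}
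\medskip

For $E_2'$ and $E_4'$ the corresponding numbers are $0$ and $1$, by Chen and Lin \cite{CL2,CL4}; see Bonk \cite{Bonk} for an approach by conformal maps. Gun and Oesterl\'e \cite{GO} counted the zeros of $E_k'$ for all even $k\geq4$ in every image of the standard fundamental domain of $SL(2,\mathbb Z)$. Van Ittersum and Ringeling \cite{IR} did the same for all quasimodular forms of depth one with real coefficients. In higher depth they proved that the count is a step function of $-d/c$, and showed that their description in depth one no longer holds. Kina and Shin \cite{KS} recently counted the zeros of the higher derivatives of $\eta^3$ on two vertical lines.

The aim of this paper is to extend Theorem A to $E_k^{(n)}$ and to find out how large $n$ may be.

\subsection{The number of zeros in fundamental domains of $\Gamma_0(2)$}
Throughout, $k\geq 4$ is even, $n\geq1$, and
\[m:=k+n.\]
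Congruences for $m$ are modulo $4$ unless stated otherwise. Let $\nu$ be the integer nearest to $m/4$, the even one being chosen if $m\equiv2$. All zeros of $E_k^{(n)}$ are simple (Lemma \ref{simple}).

\begin{theorem}\label{thm1}
Let $k\geq6$ and $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma_0(2)$.
\begin{itemize}
\item[(1)] If $c=0$ and $n\leq k$, then $E_k^{(n)}$ has exactly $\nu-1$ zeros in $\gamma(F_0)$. They all lie on the image under $\gamma$ of the line $\Re\tau=\frac12$.
\item[(2)] If $c\neq0$, $n\leq k/2$ and $m\not\equiv2$, then $E_k^{(n)}$ has exactly $\nu$ zeros in $\gamma(F_0)$, all in the interior.
\item[(3)] If $c\neq0$, $n\leq k/2$ and $m\equiv2$, then the number of zeros in $\gamma(F_0)$ differs from $m/4$ by at most $3/2$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem A is the case $(k,n)=(6,1)$, and we see that it holds without change for $E_6''$ and $E_6'''$. For $n=1$, Theorem \ref{thm1} is essentially contained in \cite{GO}. The new cases are those with $n\geq2$.
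\end{remark}

\subsection{The threshold for the order of the derivative}
Call the pair $(k,n)$ \emph{uniform} if the number of zeros of $E_k^{(n)}$ in $\gamma(F_0)$ is the same for all $\gamma\in\Gamma_0(2)$ with $c\neq0$. Our main result classifies the uniform pairs. Put
\[\alpha:=2+\log\frac{1-\log2}{2}=0.1254\ldots.\]

\begin{theorem}\label{thm2}
There are a constant $m_0$ and a function
\[n_*(k)=k-\frac{\alpha k}{\log k}+O\Big(\frac{k}{\log^2k}\Big)\]
such that a pair $(k,n)$ with $k+n\geq m_0$ is uniform if and only if
\begin{itemize}
\item[(1)] $m\equiv0$ or $1$, and $n\leq k$; or
\item[(2)] $m\equiv3$ and $n\leq n_*(k)$.
\end{itemize}
In these cases $E_k^{(n)}$ has exactly $\nu$ zeros in every $\gamma(F_0)$ with $c\neq0$, all in the interior.
\end{theorem}

\begin{remark}
The proof locates $n_*(k)$ up to $O(1)$. Let
\begin{equation}\label{Lambda}
\Lambda=\Lambda(k,n):=\frac{\pi^{k-n}\big((1-\log2)\,n(m-1)\big)^n}{(m-1)!}.
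\end{equation}
For large $k$, $m\equiv3$ and $k/2<n\leq k$, the pair is uniform if $\Lambda\leq1$, and is not if $\Lambda\geq m^3$. At most one $n$ satisfies neither inequality. We do not compute $m_0$. Exceptional pairs do exist, since $(4,2)$ is uniform (Remark \ref{42}).
\end{remark}

As in \cite{CL2,Chen}, we study a family $f_C$ of functions on $F_0$, where $C=-d/c$ is allowed to be any real number. In depth one, $f_C$ is linear in $C$, and a sign argument keeps its zeros away from $\partial F_0$. Here $f_C$ has degree $n$ in $C$, and zeros can cross the boundary. To decide when they do, we use the lattice sum at low height and its Poisson transform at large height, a combination which appears in \cite{GO} for $E_k'$ on the line $\Re\tau=\frac12$. Near the threshold both expansions are perturbed theta functions. The estimates in the two regimes are what force the extra conditions in Theorem \ref{thm2}. A three-term relation then shows that the crossings of the three sides of $F_0$ cannot cancel.

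Section \ref{s2} contains the counting formula and the two expansions. Theorem \ref{thm1} is proved in Section \ref{s3}. The two directions of Theorem \ref{thm2} occupy Sections \ref{s4} and \ref{s5}.

\section{A counting formula}\label{s2}

In this section we reduce the count to the behavior of one function on the imaginary axis. We begin with simplicity, following the method of \cite[Section 4]{GO}.

\begin{lemma}\label{simple}
All zeros of $E_k^{(n)}$ in $\mathbb H$ are simple.
\end{lemma}

\begin{proof}
The derivation $D=\frac1{2\pi i}\frac d{d\tau}$ acts on the polynomial ring $\mathbb Q[E_2,E_4,E_6]$, and $\partial(D^jE_k)/\partial E_2=\frac{j(k+j-1)}{12}D^{j-1}E_k$. Let $\tau_0$ be a multiple zero of $D^jE_k$ with $j\geq1$. By Chudnovsky's theorem \cite{Chu}, at least two of $E_2(\tau_0),E_4(\tau_0),E_6(\tau_0)$ are algebraically independent. So the elements of the ring vanishing at $\tau_0$ form a principal prime ideal $(P)$. We have $P\nmid DP$, since otherwise all derivatives of $P$ would vanish at $\tau_0$. Hence $P^2\mid D^jE_k$, and so $P\mid D^{j-1}E_k$. Thus $\tau_0$ is also a multiple zero of $D^{j-1}E_k$. By descent it is at least a triple zero of $E_k$, contrary to \cite{RSD}.
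\end{proof}

For $C\in\mathbb R$ define
\[f_C(\tau):=\frac12\sum_{(c,d)=1}\frac{(cC+d)^n}{(c\tau+d)^m},\qquad f_\infty(\tau):=\frac12\sum_{(c,d)=1}\frac{c^n}{(c\tau+d)^m}.\]
Then $f_\infty$ is a nonzero multiple of $E_k^{(n)}$, and $i^mf_\infty$ is a series in $q,q^2,\dots$ with positive coefficients, where $q=e^{2\pi i\tau}$. Also $f_C(\tau)\to1$ as $\tau\to\infty$ in vertical strips, locally uniformly in $C$. Rearranging the sums gives, for $\gamma\in SL(2,\mathbb Z)$,
\begin{equation}\label{trans}
f_{\gamma C}(\gamma\tau)=\frac{(c\tau+d)^m}{(cC+d)^n}f_C(\tau),\qquad f_\infty(\gamma\tau)=(-c)^n(c\tau+d)^mf_{-d/c}(\tau),
\end{equation}
where $cC+d\ne0$ in the first formula and $c\neq0$ in the second. On the imaginary axis,
\begin{equation}\label{sym}
f_{-C}(iy)=\overline{f_C(iy)},\qquad f_C(iy)=C^n(iy)^{-m}\,\overline{f_{1/C}(i/y)}.
\end{equation}
Let $N(C)$ be the number of zeros of $f_C$ in $F_0$, counted with multiplicity. By \eqref{trans}, $E_k^{(n)}$ has $N(-d/c)$ zeros in $\gamma(F_0)$. Note that $-d/c\notin\{0,1\}$ for $\gamma\in\Gamma_0(2)$. Put
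\[Z:=\{C>0\ |\ f_C(iy)=0\text{ for some }y>0\}.\]
For $C\neq0$ with $|C|\notin Z$, let $w(C)$ be the increment of $\arg f_C(iy)$ as $y$ decreases from $\infty$ to $0$. By \eqref{sym}, $w$ is locally constant, $w(-C)=-w(C)$ and $w(1/C)=w(C)$.

\begin{lemma}\label{count}
Whenever the right-hand sides are defined,
\begin{align}
2\pi N(C)&=\tfrac{m\pi}2+w(C)+w(1-C)-w(\tfrac C{1-C}),\label{NC}\\
2\pi(N(\infty)+1)&=\tfrac{m\pi}2+w(1),\label{Ninf}
\end{align}
and the zeros counted are interior to $F_0$. In particular, if $Z=\emptyset$, then $N(C)=N(\infty)+1$ for all $C\in\mathbb R\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
Apply the argument principle to $F_0$ with its cusps cut off. By \eqref{trans}, the short arcs near the cusps contribute nothing in the limit for $f_C$. The left side contributes $w(C)$. The right side contributes $w(1-C)$, because $f_C(1+iy)=f_{C-1}(iy)$. The map $\tau\mapsto\tau'=\frac\tau{1-\tau}$ sends the semicircle onto the imaginary axis, and
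\[f_C(\tau)=(1-C)^n(1-\tau)^{-m}f_{C/(1-C)}(\tau').\]
So the semicircle contributes $\frac{m\pi}2-w(\frac C{1-C})$.

For $f_\infty$ the argument is constant on the vertical sides, and the cusp $\infty$ contributes $-2\pi$. The semicircle contributes $\frac{m\pi}2+w(1)$, because $f_\infty(\tau)=(-1)^n(1+\tau')^mf_{-1}(\tau')$.
\end{proof}

For $y,C>0$ and $M\in\{m,m+1\}$ we set
\begin{equation}\label{S}
S_M:=\sum_{c\geq1,\ (c,d)=1}\frac{c^{-k}(C+d/c)^n}{(y-id/c)^M},\qquad S:=S_m.
\end{equation}
Then $f_C(iy)=1+i^{-m}S$ and $\partial_yS=-mS_{m+1}$. Thus $f_C(iy)=0$ means $S=-i^m$, and by \eqref{sym} it is enough to look for such zeros in $y\geq1$. We write
\[S=T+Tr+E,\qquad T:=\frac{C^n}{y^m},\qquad r:=\Big(1+\frac1C\Big)^n\Big(1-\frac iy\Big)^{-m},\]
where $T$ and $Tr$ are the terms $(c,d)=(1,0)$ and $(1,1)$. The second expansion of $S_M$ is as follows.

\begin{lemma}\label{fourier}
Put $\mu:=M-1$, $h:=2\pi y/\mu$ and $\xi:=n\mu/(2\pi C)$. Then $S_M=\sum_{l\geq1}a_l$, where
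\begin{equation}\label{al}
a_l=\frac{\sigma_{1-k}(l)}{\zeta(k)}\,\frac{(2\pi)^MC^n}{\mu!}\,l^\mu e^{-\mu lh}\,Q(lh),\qquad Q(u)=\prod_{j=1}^n(1+i\epsilon_j(u)).
\end{equation}
Here $\sigma_{1-k}(l)=\sum_{c\mid l}c^{1-k}$ and $\epsilon_j(u)=\frac yC\big(\frac{x_j}{\mu u}-1\big)$, with numbers $x_j\in(0,4\mu]$ depending only on $n$ and $\mu$. Moreover,
\begin{equation}\label{moments}
\sum_j\epsilon_j(lh)=\xi\Big(\frac1l-h\Big),\qquad
\sum_j\epsilon_j(u)^2=\frac{ny^2}{C^2}\Big(\Big(\frac1u-1\Big)^2+\frac{n-1}{\mu u^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The function $g(x)=(C+x)^n(y-ix)^{-M}$ has a Fourier transform which vanishes for $s\leq0$ and is given for $s>0$ by
\begin{align*}
\hat g(s)&=\frac{(2\pi)^M}{\mu!}\Big(C+\frac i{2\pi}\partial_s\Big)^n(s^\mu e^{-2\pi sy})\\
&=\frac{(2\pi)^M}{\mu!}s^\mu e^{-2\pi sy}\prod_{j=1}^n\Big(C-iy+\frac{ix_j}{2\pi s}\Big).
\end{align*}
The $j$-th elementary symmetric function of the $x$'s is $\binom nj\mu!/(\mu-j)!$. So they are the zeros of the Laguerre polynomial $L_n^{(\mu-n)}$, which lie in $(0,2n+2\mu+2)\subset(0,4\mu]$; see \cite[Section 6.31]{Sz}. Also $\sum x_j=n\mu$ and $\sum(x_j-\mu)^2=n(n-1)\mu$, which gives \eqref{moments}. Finally, Poisson summation yields
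\[\zeta(k)S_M=\sum_{c\geq1}c^{-k}\sum_{d\in\mathbb Z}g(d/c)=\sum_{l\geq1}\sigma_{1-k}(l)\hat g(l).\qedhere\]
\end{proof}

We shall use the notation
\[\omega(u):=(ue^{1-u})^\mu,\qquad\phi(u):=\sum_j\arctan\epsilon_j(u),\qquad\phi_l:=\phi(lh).\]
Thus $\phi_l$ is an argument of $a_l$, and $a_l$ equals $\sigma_{1-k}(l)\omega(lh)Q(lh)$ times a positive factor independent of $l$.

\begin{remark}\label{42}
For $(k,n)=(4,2)$, $M=6$ and $y\geq1$ we have $h>1$. Then $\Im Q(lh)=\xi(1/l-h)<0$ for all $l$, so $S\neq1$. Hence $Z=\emptyset$ and the pair is uniform.
\end{remark}

\section{The number of zeros for $n\leq k/2$}\label{s3}

Here we prove Theorem \ref{thm1}. The goal is the following property of a point $(y,C)$ with $y\geq1$:
\begin{equation}\tag{P}\label{P}
S\notin\{-1,i,-i\},\qquad\text{and}\qquad\Re S=1\ \Longrightarrow\ \Re S_{m+1}>0.
\end{equation}
Let $R$ be the sum of the absolute values of the terms of $S$ with $d\neq0$.

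\begin{lemma}\label{RP}
If $R<\max(1,T)$, then \eqref{P} holds.
\end{lemma}

\begin{proof}
We have $|S-T|\leq R$, while $T$ is at distance at least $\max(1,T)$ from $-1$ and $\pm i$. The terms of $yS_{m+1}$ are those of $S$ multiplied by $cy/(cy-id)$, so $|yS_{m+1}-S|\leq R$ and $|yS_{m+1}-T|\leq R$. Use the first inequality if $T\leq1$ and the second if $T\geq1$.
\end{proof}

In the next two lemmas we assume $n\leq k/2$ and $m\geq9$. Put $p=m/3$, $Y=y^2$ and $x=d/c$, so that $p\geq\max(3,n)$ and $k\geq2p$. We need the numerical bounds
\begin{equation}\label{num}
\sum_{d\geq2}\Big(1+\frac{d^2}3\Big)^{-3}<0.102,\qquad
\sum_{c\geq2}\sum_{d\geq1}c^{-6}\Big(1+\frac{x^2}Y\Big)^{-3}<0.022\sqrt Y.
\end{equation}
The second follows from $\int_0^\infty(1+z^2)^{-3}dz=3\pi/16$ and $\zeta(5)<1.037$.

\begin{lemma}\label{low}
If $1\leq Y\leq p$, then $R<\max(1,T)$.
\end{lemma}

\begin{proof}
The function $(u+v)^n+|u-v|^n$ is homogeneous and nondecreasing in each of $u,v\geq0$. Hence it suffices to treat $T=1$, that is, $C=y^{m/n}\geq y^3$. By the power mean inequality, the terms $(c,d)$ and $(c,-d)$ with $d\geq1$ contribute together at most $b_+^p+b_-^p$, where
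\[b_\pm:=\frac{|1\pm x/y^3|}{c^2(1+x^2/Y)^{3/2}},\qquad b_+\leq\frac{\sqrt{1+Y^2}}{c^2Y+d^2}<1,\qquad b_-\leq\frac Y{c^2Y+d^2}<1.\]
So we may replace the exponent $p$ by $\max(3,Y)$.

{\bf Case 1.} $Y\geq3$. The pair $(1,\pm1)$ contributes at most
\[2\cosh(Y^{-1/2})(1+1/Y)^{-3Y/2}\leq2\cosh(3^{-1/2})(3/4)^{9/2}<0.65.\]
Any other pair contributes at most $(1+e^{1/6})c^{-6}(1+x^2/3)^{-3}$. By \eqref{num}, $R<0.65+2.19\,(0.102+0.022\sqrt3)<1$.

{\bf Case 2.} $Y\leq3$. With $\lambda=Y/(1+Y)\in[\frac12,\frac34]$, the pair $(1,\pm1)$ contributes at most $(2\lambda^3+6(1-\lambda)^3)\lambda^{3/2}\leq(3/4)^{3/2}<0.65$. For $c=1$ the bounds for $b_\pm$ increase with $Y$, so the pairs with $d\geq2$ contribute at most $2.19\cdot0.102$. The pairs with $c\geq2$ contribute at most $0.022\sqrt Y(1+(1+Y^{-2})^{3/2})$. This is convex in $\log Y$, and less than $0.085$ at $Y=1$ and $Y=3$. Again $R<1$.
\end{proof}

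\begin{lemma}\label{high}
If $Y\geq p$ and $|S|\geq1$, then $\Re S_m>0$ and $\Re S_{m+1}>0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We bound $C$ from below. Since $|cC+d|^2\leq(1+C^2/Y)(c^2Y+d^2)$, we get from \eqref{num} that
\begin{align*}
1\leq|S|&\leq\Big(1+\frac{C^2}Y\Big)^{p/2}\sum_{c\geq1,\ (c,d)=1}(c^2p+d^2)^{-p}\\
&\leq\Big(\frac{1+C^2/Y}{p^2}\Big)^{p/2}\sum_{c\geq1,\ (c,d)=1}c^{-6}\Big(1+\frac{x^2}3\Big)^{-3}\leq2.13\Big(\frac{1+C^2/Y}{p^2}\Big)^{p/2}.
\end{align*}
Thus $(C/py)^2\geq2.13^{-2/p}-p^{-2}$, and the right side increases with $p$. It follows that $ny/C\leq1.5$, and that $ny/C\leq1.1$ if $m\geq30$.

{\bf Step 2.} We apply Lemma \ref{fourier}, for either value of $M$. By \eqref{moments}, both $|\phi(u)|$ and $\log|Q(u)|$ are at most
\[\sum_j|\epsilon_j(u)|\leq\frac{ny}CG(u),\qquad G(u):=\Big(\Big(\frac1u-1\Big)^2+\frac1{3u^2}\Big)^{1/2}.\]
We have $G\leq1$ for $u\geq2/3$, $G\leq1.34$ for $u\geq0.55$, and $1.1\,G\leq1.3/u$ for $u\leq1$. Also $h>3.62/\sqrt m$. If $m\leq29$, then $h>2/3$ and every $a_l$ has positive real part. If $m\geq30$, the same holds for every $a_l$ with $lh\geq0.55$.

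It remains to treat $h<0.55$, in which case $\mu\geq43$ and $\mu h>20$. Drop the common positive factor of the $a_l$. Some $lh$ lies in $[0.75,1.3]$, and this term has real part at least $0.96^\mu\cos(1.1)>0.45\cdot0.96^\mu$. On $[h,0.55]$ the logarithmic derivative of $\omega(u)e^{1.3/u}$ exceeds $\mu/2$. Hence the terms with $lh<0.55$ have total modulus at most
\[\zeta(5)(1-e^{-10})^{-1}\omega(0.55)e^{1.3/0.55}<12\cdot0.863^\mu<0.13\cdot0.96^\mu.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Step 1.} We show that $N(\infty)=\nu-1$ for $n\leq k$.

Take $C=1$ and $y\geq1$. Then $|Tr|\leq2^{(n-k)/2}(2/(1+y^2))^{m/2}$, and the term $(1,-1)$ vanishes. The remaining terms with $d\neq0$ have total modulus at most $2^{(n-k)/2}$ times
\[16\sum_{\substack{c,d\geq1,\ (c,d)=1\\ cd>1}}(c^2+d^2)^{-3}=16\Big(\frac{\pi^3\zeta(3)}{32\,\zeta(6)}-\frac98\Big)<\frac13.\]
If $m\not\equiv2$ and $n<k$, this gives $\Re f_1(iy)\geq1-\frac432^{-1/2}>0$. If $n=k$, then $m\equiv0$ and $\Re f_1(iy)\geq1+y^{-m}-y^{-m/2}-\frac13>0$. In both cases \eqref{sym} gives $w(1)=2\Arg f_1(i)\in(-\pi,\pi)$, and \eqref{Ninf} gives the claim.

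If $m\equiv2$, then $n\leq k-2$ and $R\leq\frac23$. By \eqref{P}, $\Re f_1(iy)=1-\Re S$ has positive derivative at each of its zeros in $[1,\infty)$. It vanishes at $y=1$ by \eqref{sym}, so it is positive for $y>1$. By the bound above, the purely imaginary number $f_1(i)$ is a positive multiple of $(1+i)^{-m}$. Hence $w(1)=-\pi$ for $m\equiv2\pmod 8$ and $w(1)=\pi$ for $m\equiv6\pmod 8$. Again $N(\infty)=\nu-1$.

{\bf Step 2.} We complete the proof of (1).

On $\Re\tau=\frac12$ each $E_k^{(n)}$ is real up to a constant factor. The zeros in $F_0$ off this line come in symmetric pairs, so it suffices to find $\nu-2$ zeros on the line. Let $n=1$ and write $k=12a+4b+6e$ with $b\in\{0,1,2\}$ and $e\in\{0,1\}$. Then $\nu=3a+b+2e$. By \cite{RSD} and the map $\tau\mapsto\frac1{1-\tau}$, the function $E_k$ has $a+b+e$ zeros, with multiplicity, on the segment from $\frac{1+i}2$ to $e^{\pi i/3}$. So $E_k'$ has at least $a+b+e-1$ zeros there. By \cite[Theorem 2]{GO}, it has $\lfloor(k-4)/6\rfloor$ zeros on the line above $e^{\pi i/3}$. The total is at least $\nu-2$.

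Now use induction on $n$. Since $E_k^{(n)}\to0$ at $i\infty$, Rolle's theorem shows that $E_k^{(n+1)}$ has at least as many zeros on the half-line as $E_k^{(n)}$. On the other hand, $\nu$ increases by at most $1$. This proves (1).

{\bf Step 3.} We prove (2) and (3).

For $m\geq9$, Lemmas \ref{RP}--\ref{high} give \eqref{P} for all $y\geq1$ and $C>0$. So $Z=\emptyset$ if $m\not\equiv2$. The two remaining pairs are $(6,1)$ and $(6,2)$. We have $f_0(iy)>0$ by \eqref{trans}. For $(6,1)$, $\Re f_C(iy)=f_0(iy)$, and for $(6,2)$, $\Re f_C(iy)=C^2f_\infty(iy)+f_0(iy)>0$. So $Z=\emptyset$ here too, and (2) follows from Lemma \ref{count} and Step 1.

If $m\equiv2$, then \eqref{P} and \eqref{sym} show that $\Re f_C(iy)$ has positive derivative at each of its zeros in $(0,\infty)$. So it has exactly one zero, and $w(C)=\pm\pi$. If $f_C$ itself vanishes at this point, the zero is simple, and the increment along the axis indented on either side is still $\pm\pi$. Now (3) follows from \eqref{NC}.
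\end{proof}

\section{Uniformity below the threshold}\label{s4}

From now on $M=m$ and $\mu=m-1$. We write $c_0$ for unspecified positive constants, and put
\[\kappa:=\frac{(n-k)\log k}k,\qquad\theta:=\frac{2(1-\log2)}\pi\,\xi.\]
The definition \eqref{Lambda} and Stirling's formula give
\begin{gather}
\frac{(2\pi)^mC^n}{\mu!}=2^m\Lambda\theta^{-n},\label{Ltheta}\\
\frac{\log\Lambda}k=\alpha+\kappa+O\Big(\frac{1+|\kappa|}{\log k}\Big)\qquad(k/2\leq n\leq2k).\label{Lkappa}
\end{gather}
This section is occupied by the proof of the following result.

\begin{theorem}\label{below}
Let $k$ be sufficiently large, $k/2<n\leq k$, $y\geq1$ and $C>0$. Then $S\notin\{-1,-i\}$. If $\Lambda\leq1$, then also $S\neq i$.
\end{theorem}

Suppose that there is a sequence of counterexamples with $k\to\infty$. Along it $|S|=1$ and $\Re S\leq0$. We pass to subsequences freely, and reach a contradiction in each of three ranges of $y$.

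Put $B=C^{2n/m}=y^2T^{2/m}$. Since $2n\leq m$, we have $|cC+d|^n\leq(cB+|d|)^{m/2}$. By convexity of $x\mapsto x^{m/2}$, the term $(c,d)$ of $S$ has modulus at most
\begin{equation}\label{term}
\frac{cy^2T+|d|}{cy^2+|d|}\,\beta_{c,d}^{m/2},\qquad\beta_{c,d}:=\frac{cy^2+|d|}{c^2y^2+d^2}.
\end{equation}
Note that $\beta_{1,1}=1$ and $\sum\beta_{c,d}^3=O(y^3)$.

\subsection{The range $y\leq m^{2/5}$}
If $c\geq2$ or $|d|\geq2$, then $\beta_{c,d}\leq1-2/(y^2+4)$. The term $(1,-1)$ has modulus at most $\max(1,T)(1+y^{-2})^{-m/2}$. Hence $E=o(\max(1,T)/m)$. By \eqref{term} and the Cauchy--Schwarz inequality,
\[|Tr|\leq\frac{y^2T+1}{y^2+1}\leq\sqrt{1+T^2}\,\frac{\sqrt{1+y^4}}{1+y^2}\leq\sqrt{1+T^2}\Big(1-\frac1{4y^2}\Big).\]
This contradicts $|Tr+E|=|S-T|\geq\sqrt{1+T^2}$.

\subsection{The range $m^{2/5}\leq y=O(\sqrt m)$}
Put $t=m/(2y^2)\geq c_0$. For $|d|\leq y$ we have $\beta_{1,d}^{m/2}\leq e^{-t(d^2-|d|)/2}$, and all other $\beta_{c,d}$ are at most $3/5$. So \eqref{term} gives $1=|S|\leq O(T)+o(1)$. Thus $T\geq c_0$, $C\geq B\geq y^2/2$ and $e^{-t}\leq|r|\leq1+o(1)$. Moreover, the terms with $c\geq2$ or $|d|>\log m$ contribute $O(T/m)$. For $|d|\leq\log m$, Taylor expansion shows that the term $(1,d)$ equals
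\begin{equation}\label{taylor}
Tr^d\exp\Big(-td(d-1)-\frac{im}{3y^3}(d^3-d)+O\Big(\frac{md^4}{y^4}\Big)\Big),
\end{equation}
with no error for $d=0,1$. For the other $d$ we have $|r^d|e^{-td(d-1)}\leq2^{|d|}e^{-td^2/2}$. Summing, we obtain
\begin{equation}\label{theta}
S/T=\vartheta(r)-i\chi(r)+O(1/m),
\end{equation}
where
\[\vartheta(r)=\sum_{d\in\mathbb Z}r^de^{-td(d-1)},\qquad\chi(r)=\frac m{3y^3}\sum_{d\in\mathbb Z}(d^3-d)r^de^{-td(d-1)}=O(m^{-1/2}).\]
By Jacobi's triple product, $\vartheta(r)=(1+r)\Pi(r)$ with
\[\Pi(r)=\prod_{j\geq1}(1-e^{-2jt})(1+e^{-2jt}r)(1+e^{-2jt}/r).\]
So $\Re\vartheta>0$ on $|r|=1$ except at $r=-1$. Since $\vartheta(e^{-2t}/r)=\vartheta(r)$, the minimum principle gives $\Re\vartheta>0$ for $e^{-2t}<|r|<1$. If $t\to\infty$, then simply $\vartheta(r)=1+r+o(1)$. Therefore $\Re S\leq0$ forces $r\to-1$. Then $S/T\to0$, that is, $T\to\infty$.

Put $v=1+r$. As $\Pi(1/r)=\Pi(r)$, we have $\Pi(r)=\Pi(-1)+O(|v|^2)$, and $\Pi(-1)\geq c_0$. Also $\chi(-1)$ is real and $\chi(r)-\chi(-1)=O(|v|m^{-1/2})$. The real part of \eqref{theta} now gives $\Re v\leq O(|v|^3+|v|m^{-1/2}+1/m)$, whence
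\[|r|^2=1-2\Re v+|v|^2\geq1-O(1/m).\]
On the other hand, $(1+C)^n\leq(1+B)^{m/2}$ gives
\[|r|\leq\Big(1-\frac{1-T^{-2/m}}{1+y^2}\Big)^{m/2}\leq\exp\big(-c_0(1-T^{-2/m})\big).\]
Since $T\to\infty$, this implies $m(1-|r|)\to\infty$, a contradiction.

\subsection{The range $y^2/m\to\infty$}
Here we use \eqref{al} in the form
\[a_l=(1+O(2^{-k}))\,TK\,\omega(lh)Q(lh),\qquad K=h\mu^{\mu+1}e^{-\mu}/\mu!\asymp h\sqrt m.\]
We have $T|Q(lh)|\leq(C+y+m)^ny^{-m}$ and $h\sum_l\omega(lh)=O(1)$. Since $y+m=o(y^2)$ and $2n\leq m$, the equality $|S|=1$ forces $C\geq y^2/2$. Define
\begin{equation}\label{rho}
\rho:=\frac{\xi h^2}\pi=\frac{2n}\mu\,T^{-1/n}y^{(n-k)/n}=O(1).
\end{equation}
A term is called \emph{negligible} if it is $o(\sum|a_l|)$.

\medskip
{\bf Case 1.} $h\to\infty$. Then $\phi_l=O(ny/C)=O(1/h)$ uniformly in $l$, so $\Re S>0$, a contradiction.

\medskip
{\bf Case 2.} $h\to h_0\in(0,\infty)$. Then $\epsilon_j(lh)=O(1/m)$, so $|Q(lh)|\to1$ and $\phi_l=\xi(1/l-h)+O(m^{-2})$. A term $a_l$ is negligible unless $u=lh_0$ maximizes $ue^{1-u}$ on $h_0\mathbb N$, which means
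\begin{equation}\label{dom}
l\log\frac{l+1}l\leq u\leq l\log\frac l{l-1}.
\end{equation}
So $S$ is, up to a negligible error, one term or the sum of two consecutive terms. For such a term $|a_l|\geq c_0$. By \eqref{rho} we get, in the limit,
\[\rho\leq e^\kappa(ue^{1-u})^2,\qquad|\phi_l|\leq\frac\pi2e^\kappa\cdot2l|1-u|e^{2(1-u)},\]
where $\kappa\in[-\infty,0]$ and $\phi_l$ has the sign of $1-u$. We estimate the last factor on the interval \eqref{dom}.

For $u>1$ it is less than $1$. If $l=1$, it is at most $1/e$. If $l\geq2$, its maximum is at the right endpoint, where $x=u-1\leq\frac12$ satisfies
\[2lx=1+\sum_{j\geq1}\frac{2}{(j+2)l^j}<1+\sum_{j\geq1}\frac2{(j+1)l^j}=1+2x<e^{2x}.\]
For $u<1$ the maximum is at the left endpoint. It equals $e^\alpha=1.133\ldots$ for $l=1$ and $1.103\ldots$ for $l=2$. For $l\geq3$ it is at most $e^{1/(3l)}<e^\alpha$, because $1-u\leq\frac1{2l}-\frac1{3l^2}+\frac1{4l^3}$.

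If two terms $a_l,a_{l+1}$ occur, then $h_0=\log(1+1/l)$. With $u'=u+h_0$ we have in the limit
\[0\leq\phi_l-\phi_{l+1}=\frac{\pi\rho}{uu'}\leq\pi e^{2-(2l+1)h_0}<\pi.\]
Consequently $\arg S$ tends to a point of $(-\frac\pi2,\frac\pi2e^{\alpha+\kappa}]$. This excludes $S=-1$ and $S=-i$.

Suppose that $S=i$ and $\Lambda\leq1$. Then $\alpha+\kappa\leq0$ in the limit, by \eqref{Lkappa}. The only possibility is that $h_0=\log2$, $\phi_1\to\pi/2$, $|a_1|\to1$ and $a_2\to0$. The last two conditions give $\mu(h-\log2)\to+\infty$. Also $\phi_2\to-\frac\pi2\cdot\frac{\log2-1/2}{1-\log2}$, so $\Re a_2>0$. The later terms contribute $O(e^{-c_0m})$. Hence $\Re S=0$ implies $\phi_1\geq\frac\pi2-O(e^{-c_0m})$, and so $\theta\geq1-O(m^{-2})$. By \eqref{Ltheta},
\[|a_1|=(2+o(1))\Lambda\theta^{-n}e^{-\mu(h-\log2)}\to0,\]
a contradiction.

\medskip
{\bf Case 3.} $h\to0$. Put $s=\mu h^2/2$. Then $s\to\infty$, $s=o(m)$ and $y/C=O(h/s)$. On $[\frac12,2]$,
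\begin{equation}\label{Fphi}
\log|Q(u)|=O(1/s),\qquad\phi(u)=\frac{\pi\rho}h\Big(\frac1u-1\Big)+O(h/s^2),
\end{equation}
and the first two derivatives of the error terms obey the same bounds. For all $u\geq h$ we have $\log|Q(u)|=o(m)$. So the terms $a_j$ with $|jh-1|>\frac1{10}$ contribute $O(e^{-c_0m}\max|a_j|)$.

Choose $l$ with $lh=1+xh$ and $0<x\leq1$. Only $a_{l-1}$ and $a_l$ can be non-negligible. A non-negligible term has modulus $T\exp(-s\min(x,1-x)^2+o(s))$, which is at least $c_0$, and its argument is at most $\pi\rho\min(x,1-x)+o(1)$ in absolute value. By \eqref{rho} and $y\geq\sqrt k$, we get $\rho\leq(1+o(1))e^{\kappa/2}$. Thus $\Re S>0$ unless $x\to\frac12$ and $\rho\to1$, which we now assume. Then $\kappa\to0$, so $\Lambda>1$ and $S\in\{-1,-i\}$. Moreover $T\geq e^{s/4-o(s)}$, and \eqref{rho} gives
\begin{equation}\label{rho2}
\rho\leq1-h^2/4+o(h^2).
\end{equation}

Let $z=|z|e^{i\Delta}$ be the quotient of the values of $\omega Q$ at $(l-1)h$ and $lh$, where $\Delta=\phi_{l-1}-\phi_l\to\pi$. By \eqref{Fphi},
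\[\frac{\log|z|}s=2x-1-\frac h6+o(h),\qquad\Delta=\frac{\pi\rho}{1+(2x-1)h-h^2/4}+o(h^2).\]
In particular $|z|=e^{o(s)}$. Using \eqref{rho2}, we find
\begin{align}
\pi-\Delta&\geq\tfrac12h^2-o(h)\big|\log|z|\big|,\label{Delta}\\
\phi_l&=-\pi\rho\Big(\frac12-\frac h6+\frac{\log|z|}{2s}\Big)+o(h)\longrightarrow-\frac\pi2.\label{phil}
\end{align}
Put $\Theta=S/a_l$, so that $\Theta=1+z+o(1)$. Its argument tends to $0$ if $S=-i$, and to $-\pi/2$ if $S=-1$. In both cases $|z|\leq1+o(1)$. We estimate $\Im\Theta$ from both sides.

For $d\neq0,1$ put $D=d(d-1)$. Interpolate the real and imaginary parts of $\log(\omega Q)$ linearly at $lh$ and $(l-1)h$. By \eqref{Fphi}, if $|(l-d)h-1|\leq\frac1{10}$, then
\[\frac{(\omega Q)((l-d)h)}{(\omega Q)(lh)}=z^d\exp\big(-sD+e_d+i\pi\rho hD+O(h^2|d|^3)\big),\]
where $e_d$ is real, $e_d=O(sh|d|^3)$ and $|e_d|\leq sD/4$. Put $e_d=0$ for the other $d$. Summing over $d$, we obtain
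\begin{align*}
\Theta={}&1+z+\sum_{d\geq2}e^{-sD}(1+i\pi\rho hD)(z^d+z^{1-d})\\
&+\sum_{d\neq0,1}e^{-sD}(e^{e_d}-1)z^d+o(h^2).
\end{align*}
Now $z^d+z^{1-d}$ is divisible by $1+z$, and $|\Im z^d|\leq|d||z|^{d-1}|\Im z|$. Therefore
\begin{align}
\Theta&=(1+o(1))(1+z)+o(h),\label{Th}\\
\Im\Theta&=(1+o(1))\Im z+o(h|1+z|)+o(h^2).\notag
\end{align}
Since $|z|\,|\log|z||\leq2|1+z|$, the bound \eqref{Delta} yields
\begin{equation}\label{lower}
\Im\Theta\geq\tfrac13h^2|z|-o(h|1+z|)-o(h^2).
\end{equation}
On the other hand, $\Im\Theta\leq-\frac13h|\Theta|$. This is clear if $S=-1$. If $S=-i$, then $\arg\Theta\to0$ and $|\Theta|\leq1+o(1)$, so \eqref{Th} gives $|z|\leq1+o(h)$. Then \eqref{phil} and $\rho\leq1$ give $\arg\Theta=-\frac\pi2-\phi_l\leq-h/2$, as required.

Together with \eqref{Th} and \eqref{lower}, this implies $h|z|+|1+z|=o(h)$. That is impossible, because $|z|+|1+z|\geq1$. Theorem \ref{below} is proved. \qed

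\section{Non-uniformity beyond the threshold}\label{s5}

We now prove the converse, and then Theorem \ref{thm2}.

\begin{theorem}\label{above}
Let $m$ be sufficiently large. Then $(k,n)$ is not uniform if $m\equiv2$, or if $n>k$, or if $m\equiv3$, $k/2<n\leq k$ and $\Lambda\geq m^3$.
\end{theorem}

The equation $S=-i^m$ requires $\arg S$ to lie in
\[\mathcal A:=\tfrac{m\pi}2+\pi+2\pi\mathbb Z.\]
Let $I_0$ be the component of $\mathbb R\setminus\mathcal A$ which contains the small negative numbers. For fixed $C$, let $\Phi(y)$ be the continuous argument of $S$ with $\Phi(0+)=0$. The following observation is immediate from $f_C(iy)=1+i^{-m}S$.
\begin{equation}\label{obs}
\parbox{\dimexpr\linewidth-5em}{Suppose that $|S|>1$ on $(0,y_1]$, $|S|<1$ on $[y_2,\infty)$, and that on $[y_1,y_2]$ we have $S\neq0$ and $\Phi$ stays in a component $I$ of $\mathbb R\setminus\mathcal A$. Then $C\notin Z$, and $-w(C)$ is the midpoint of $I$.}
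\end{equation}
Fix $(k,n)$ and let $C\to\infty$. Then $Q(lh)\to1$ uniformly for $y\leq\sqrt C$, and all $\epsilon_j(lh)$ are negative for $y\geq\mu$. So \eqref{obs} applies with $y_1=\mu$, $y_2=\sqrt C$ and $I=I_0$. We denote the resulting value of $w$ by $w(\infty)$.

The next lemma is our criterion. The finiteness argument in its proof is of the kind used for the poles of rational period functions; cf. \cite{CZ}.

\begin{lemma}\label{crit}
The set $Z$ is finite. If $(k,n)$ is uniform and $w(C)\neq w(\infty)$ for some $C>0$, then there is $X>C$ such that all positive numbers among $X,X-1,X-2,\dots$ belong to $Z$.
\end{lemma}

\begin{proof}
By the preceding remark and \eqref{sym}, the solutions $(y,C)\in(0,\infty)^2$ of $f_C(iy)=0$ form a compact set. At each of them $f_{-C}(iy)=0$ too. So $iy$ is a zero of the resultant of the polynomials $f_C(\tau)$ and $f_{-C}(\tau)$ in $C$, which is holomorphic in $\tau$. This resultant is nonzero at $\tau=i+j$ for large integers $j$, since $f_C(i+j)=f_{C-j}(i)$. Hence only finitely many $y$ occur, and each gives at most $n$ values of $C$.

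Let $J(X)=w(X+)-w(X-)$. Its support $\Sigma\subset Z$ is finite. Suppose that $(k,n)$ is uniform. The numbers $-d/c$ are dense in $\mathbb R$, so \eqref{NC} with $C=-X$ gives
\[J(X)=J(X+1)+J\Big(\frac X{X+1}\Big)\qquad(X>0).\]
Define $P(X)=X-1$ for $X>1$ and $P(X)=X/(1-X)$ for $X<1$. The relation shows that $\Sigma\subset P(\Sigma\setminus\{1\})$, and by finiteness equality holds. So $X\in\Sigma$ and $X>1$ imply $X-1\in\Sigma$. Finally, $w(C)\neq w(\infty)$ means that $\Sigma$ contains a point $X>C$.
\end{proof}

We first apply this when $C$ is at least of order $m^2$. Put
\[H:=\frac1\mu\log\frac{(2\pi)^mC^n}{\mu!},\qquad h^*:=\max_{l\geq1}\frac{H+\log l}l.\]
By Stirling's formula,
\begin{equation}\label{H}
\mu H=m+n\log\frac{2\pi n}{\xi m}+(n-k)\log\frac m{2\pi}+O(\log m).
\end{equation}

\begin{lemma}\label{large}
Consider a sequence of triples $(k,n,C)$ with $m\to\infty$, $C\geq c_0m^2$ and $\frac13\leq h^*=O(\log m)$, such that $\xi$ stays away from $2\pi,4\pi,\dots$. Assume that at $h=h^*$ one term $a_l$ satisfies $\sum_{j\neq l}|a_j|=O(|a_l|/m)$, and put
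\[\Psi:=\xi\Big(\frac1l-h^*\Big)-2\pi\sum_{j\geq l}\Big\lfloor\frac\xi{2\pi j(j+1)}+\frac12\Big\rfloor.\]
If $\Psi\notin I_0$ and $\frac m\xi\operatorname{dist}(\Psi,\mathcal A)\to\infty$, then $(k,n)$ is not uniform for large $m$.
\end{lemma}

\begin{proof}
Note that $\xi$ is bounded. For $y\leq m^{5/4}$ all $\epsilon_j$ are $O(m^{-3/4})$. So, uniformly in $j$,
\[|a_j|\asymp e^{\mu(H+\log j-jh)},\qquad\phi_j=\xi\big(1/j-h+o(1/m)\big).\]
Fix an integer $L>\sup\xi+3$. For $h\leq1/L$ the terms with $j<L$ are negligible, and the others have $|\phi_j|\leq1$.

For $j<L$ and $\frac1{j+1}\leq h\leq\frac1j$ (or $h\geq\frac12$ if $j=1$), only $a_j$ and $a_{j+1}$ matter. Their arguments differ by $\xi/(j(j+1))+o(1)$, which stays away from the odd multiples of $\pi$. As $h$ increases through this interval, the dominant term changes from $a_{j+1}$ to $a_j$. Meanwhile $\arg(S/a_{j+1})$ changes by the representative of that difference in $(-\pi,\pi)$, up to $o(1)$. Thus $|S|\asymp\sum|a_j|$ for $y\leq m^{5/4}$, and $\Phi=\Psi+O(\xi/m)$ for $h=h^*+O(1/m)$.

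The sum $\sum_je^{\mu(H+\log j-jh)}$ is $\asymp1$ at $h=h^*$, and its product with $e^{\mu h}$ decreases in $h$. Also each $|a_j|$ decreases in $y$ on $(0,\infty)$, since $|\partial_y\log|Q(jh)||\leq n/(2C)$. So \eqref{obs} applies, with $y_1,y_2$ corresponding to $h=h^*\mp O(1/m)$, and gives $w(C)\neq w(\infty)$. Changing $C$ by at most $1$ changes $\Psi$ by $o(\xi/m)$. Hence $[C-1,C]\cap Z=\emptyset$, and Lemma \ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
Take a sequence of pairs as in the theorem, with $m\to\infty$. We may again pass to subsequences. Put $\kappa_0=1/2$ if $m\equiv2$, and $\kappa_0=3/40$ otherwise. By \eqref{Lkappa}, the following four cases cover all possibilities.

\medskip
{\bf Case 1.} $\kappa\geq\kappa_0$. Let $\xi\in[6\pi+\eta,6\pi+2\eta]$, with a small fixed $\eta>0$. If $n/m$ stays away from $\frac12$, then $H\to\infty$ by \eqref{H}. If $n/m\to\frac12$, then $H\geq1+\frac12(\kappa_0-\log(\xi/\pi))-o(1)$. In either case
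\[h^*\geq\frac{H+\log2}2\geq\frac12-\frac14\Big(\log\frac\xi{4\pi}-\kappa_0\Big)-o(1)>0.41>\log\frac32.\]
Since $dH/d\xi=-n/(\mu\xi)$, there is a subinterval of length $\eta/3$ on which $|H-\log2|\geq c_0$. On it a fixed term $a_l$ with $l\in\{1,2\}$ dominates at $h^*=(H+\log l)/l$. Accordingly $\Psi=\xi(1-h^*)-6\pi$ or $\Psi=\xi(\frac12-h^*)-2\pi$. In both cases
\[\Psi\leq\frac\xi4\Big(\log\frac\xi{4\pi}-\kappa_0\Big)-2\pi+o(1).\]
As $\log\frac32=0.4054\ldots$, this is less than $-2\pi$ if $m\equiv2$, and less than $-3\pi/2$ otherwise, provided $\eta$ is small. So $\Psi\notin I_0$. Finally, $d^2\Psi/d\xi^2=n/(l\mu\xi)\geq c_0$. Hence we can choose $\xi$ in the subinterval so that $\operatorname{dist}(\Psi,\mathcal A)$ is bounded below. Lemma \ref{large} applies.

\medskip
{\bf Case 2.} $m\equiv2$ and $\kappa<1/2$. Choose $C$ with $H=0.95$, so that $h^*=H$ and $l=1$. If $n/m\to\frac12$, then \eqref{H} gives $\log(\xi/\pi)\leq0.6+o(1)<\log2$. If $n/m$ stays away from $\frac12$, it gives $\xi m/n\to0$. In both cases $C\geq c_0m^2$ and $\Psi=\xi/20\in(0,\pi)$, whereas $I_0=(-2\pi,0)$. Lemma \ref{large} applies.

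\medskip
{\bf Case 3.} $m\equiv3$, $n>k/2$, $\kappa<3/40$ and $\Lambda\geq m^3$. By \eqref{Lkappa}, $n/m\to\frac12$. Choose $C$ with $H=\log2+(\log m)/\mu$. Then $h^*=H$, $l=1$, and the other terms contribute $O(|a_1|/m)$. By \eqref{Ltheta} we have $\theta^n=2\Lambda/m$, so
\[1+(4-o(1))\frac{\log m}m\leq\theta\leq e^{\alpha+3/40}+o(1).\]
The upper bound gives $\xi\leq\frac\pi4e^{2.075}+o(1)<1.995\pi$. Since $1/(1-\log2)<4$, the lower bound gives
\[\frac\pi2+c_0\frac{\log m}m\leq\Psi=\frac{\pi\theta}2\Big(1-\frac{\log m}{(1-\log2)\mu}\Big)<\pi.\]
Here $I_0=(-\frac{3\pi}2,\frac\pi2)$, and Lemma \ref{large} applies.

\medskip
{\bf Case 4.} $m\equiv0$ or $1$, and $0<\kappa<3/40$. Now $j:=n-k$ is $1$ or at least $4$. We use the lattice expansion, with $C=m^{2/3}+O(1)$ and $t=m^{1/3}/2$.

{\bf Step 1.} We show that $E$ is small. Let $y^2\leq3C/2$. By the Cauchy--Schwarz inequality, the term $(c,d)$ of $S$ has modulus at most
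\[Te^tc^{-k}\Big(1+\frac{2d^2}{3c^2C}\Big)^{-k/2},\]
and the term $(1,-1)$ has modulus at most $Te^{-t/2}$. Hence $E=O(Te^{-t/4})$ and $y\,\partial_yE=O(mTe^{-t/4})$. The terms with $c\geq2$ or $|d|\geq4$ contribute $O(Te^{-4t})$. At $y^2=3C/2$ we have $T=C^{j/2}(2/3)^{m/2}\leq e^{-m/6}$, so the whole series \eqref{S} is exponentially small in absolute value for $y^2\geq3C/2$. Write
\[f_C(iy)=\big(1+i^{-m}(T+E)\big)(1+\lambda),\quad\lambda:=\frac{Tr}{i^m+T+E},\quad\lambda_0:=\frac{Tr}{i^m+T}.\]
The first factor is $(1+i^{-m}T)(1+o(1))$ uniformly in $y$, so the increment of its argument is $w(\infty)$. We have $|\lambda|<\frac12$ unless $C/2\leq y^2\leq3C/2$. In that range $\lambda=\lambda_0(1+O(e^{-t/4}))$ and
\begin{equation}\label{arglam}
\arg\lambda_0=m\arctan(1/y)-\Arg(T+i^m),\qquad\partial_y\arg\lambda<-1.
\end{equation}
So all crossings of the ray $(-\infty,-1)$ by $\lambda$ have the same direction. If there is one and $C\notin Z$, then $w(C)\neq w(\infty)$.

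{\bf Step 2.} We find a crossing. Along the curve $C=y^2$ we have $T=y^j$, and $\arg\lambda_0$ has derivative $-\frac12+o(1)$ with respect to $C$. Choose $C=y_0^2\in[m^{2/3},m^{2/3}+20]$ with $\lambda_0(y_0)<0$. For this fixed $C$ there is $y=y_0+O(e^{-t/4})$ with $\lambda(y)<0$. Moreover
\[|\lambda_0(y_0)|=\frac{(1+y_0^2)^{j/2}}{|y_0^j+i^m|}.\]
If $j\geq4$, this is at least $1+y_0^{-2}$, and so $|\lambda(y)|>1$.

If $j=1$, then $\log|\lambda_0|$ and its $y$-derivative both vanish at $y_0$, and the sign is decided by $E$. At the point $y$ we have $r\to-1$ and $m/y^3\to1$. Formula \eqref{taylor} is valid for $|d|\leq3$, and the terms $d=2$ and $d=-1$ give
\[E/T=e^{-2t}\big(e^{-2i}-1+o(1)\big).\]
Then \eqref{arglam} yields $y-y_0=O(e^{-2t})$, and
\[\log|\lambda(y)|=-\Re\frac E{T+i}+O(m^2e^{-4t})=(1-\cos2+o(1))e^{-2t}>0.\]
In both cases there is a crossing, and it persists when $C$ is moved slightly off the finite set $Z$. Thus $w(C)\neq w(\infty)$ for some $C>m^{2/3}-1$.

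{\bf Step 3.} If the pair were uniform, Lemma \ref{crit} would now give twelve points $X,X+1,\dots,X+11$ of $Z$ with $X=m^{2/3}+O(1)$. We show that this is impossible.

Let $\lambda=-1$ at a point $(y,C)$. Define $y_1(C)$ by $|r|=1$ and $y_2(C)$ by $|Tr|=1$. If $T\geq y^2$, then $\log|r|=O(y^{-2})$. As $\partial_y\log|r|\asymp1$, we get $y=y_1+O(m^{-2/3})$. If $T\leq y^2$, then $\log|Tr|=O(\log m)$. As $-\partial_y\log|Tr|\asymp m^{2/3}$, we get $y=y_2+O(m^{-2/3}\log m)$. By \eqref{arglam}, one of the two numbers
\[\psi_1(C):=m\arctan(1/y_1(C)),\qquad\psi_2(C):=m\arctan(1/y_2(C))\]
therefore lies within $o(1)$ of $[\pi,\frac{3\pi}2]$ modulo $2\pi$.

With $\beta=2n/m$ we have $1+y_1^{-2}=(1+1/C)^\beta$ and $1+y_2^2=(1+C)^\beta$. Also $\beta\to1$ and $1\leq C^{\beta-1}\leq e^{1/40+o(1)}$. It follows that $\psi_1'$ and $\psi_2'$ lie in $[-0.51,-0.48]$. So the twelve values of $\psi_1$ are at mutual distance at least $0.48$ modulo $2\pi$, and at most four of them lie in an arc of length $\frac\pi2+o(1)$. The same holds for $\psi_2$. Hence at most eight of the twelve points belong to $Z$, a contradiction.
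\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $n\leq k/2$ and $m\not\equiv2$, apply Theorem \ref{thm1}. Let $k/2<n\leq k$ with $k$ large. If $m\equiv0$ or $1$, or if $m\equiv3$ and $\Lambda\leq1$, then Theorem \ref{below} gives $Z=\emptyset$. By Lemma \ref{count} and Theorem \ref{thm1}-(1), every $\gamma(F_0)$ with $c\neq0$ then contains exactly $\nu$ zeros, all interior. Theorem \ref{above} settles all other pairs except those with $m\equiv3$, $k/2<n\leq k$ and $1<\Lambda<m^3$.

Since
\[\frac{\Lambda(k,n+1)}{\Lambda(k,n)}=\frac{1-\log2}\pi(n+1)\Big(1+\frac1n\Big)^n\Big(1+\frac1\mu\Big)^n\asymp k\qquad(k/2\leq n\leq k),\]
replacing $n$ by $n+4$ multiplies $\Lambda$ by a factor of order $k^4$. So for each large $k$ at most one $n$ remains. Whichever way it is decided, the uniform pairs with $m\equiv3$ are those with $n$ up to some $n_*(k)$, and $\log\Lambda=O(\log k)$ at $n=n_*(k)$. By \eqref{Lkappa}, $\kappa=-\alpha+O(1/\log k)$ there, which is the asserted formula.

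It remains to check the last assertion for the undecided $n$. We show that if this pair is uniform, we may still reach the conclusion. Here $\kappa\to-\alpha$, so the proof of Theorem \ref{below} shows that any solution of $S=i$ with $y\geq1$ falls under its Case 2, with $h\to\log2$ and $\theta\to1$. So by \eqref{sym}, $Z$ consists of numbers of order $m^2$ and their reciprocals. In particular $Z\cap[1,2]=\emptyset$, and Lemma \ref{crit} shows that $w$ is constant. Hence $N(C)=\nu$ whenever \eqref{NC} applies, and by uniformity $N(-d/c)=\nu$ for all $\gamma$ with $c\neq0$.

Finally, a zero on the boundary of some $\gamma(F_0)$ would give a rational point $C\in Z$. We exclude this as follows. Let $C$ be rational and $f_C(iy)=0$, and choose $\gamma\in SL(2,\mathbb Z)$ with $-d/c=C$. The zero $iy$ of $f_C$ is simple, by \eqref{trans} and Lemma \ref{simple}. Since $w$ is constant, the zero does not cross the axis when $C$ varies. It lies in one of the two closed triangles $F_0$ and $F_0-1$ for nearby parameters, and the same is true of every other zero of $f_C$ on the axis. For the parameter $C$ itself it is counted in both closed triangles. So one of the two triangles contains more zeros of $f_C$ than of $f_{C'}$ for nearby $C'\notin Z$, that is, $N(C)>\nu$ or $N(C+1)>\nu$. By \eqref{trans}, $N(\frac1{1-C})=N(C)$, and one of the three numbers $C$, $\frac1{1-C}$, $\frac{C-1}C$ has even denominator. The same applies to $C+1$. This contradicts uniformity, so all zeros are interior.
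\end{proof}

\end{document}
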